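# One ring shows that the Hamilton–Marley property passes neither to localizations nor to polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando proved that Cohen–Macaulayness in the sense of Hamilton and Marley is preserved neither by localization nor by polynomial extension. We give a short proof of both statements with a single local ring, defined over any field. The main tool is Gauss's lemma. The same argument gives a coherent counterexample, which answers a problem of Ando.

## 1. Introduction

All rings are commutative with identity, and local rings need not be Noetherian.

Following Hamilton and Marley [HM], a sequence $\underline a=a_1,\dots,a_r$ in a ring $A$ is a *parameter sequence* if it is weakly proregular, generates a proper ideal, and satisfies $\check H^r(\underline a;A)_{\mathfrak p}\ne0$ for every prime $\mathfrak p$ containing it. It is a *strong parameter sequence* if all its initial segments are parameter sequences. The ring $A$ is *HMCM* if every strong parameter sequence is a regular sequence. A *parameter* is a parameter sequence of length one. We need only this case, which is spelled out in Lemma 1.

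**Previous results.** Hamilton and Marley showed that $A$ is HMCM if $A[X]$ is, or if $A_{\mathfrak m}$ is for every maximal ideal $\mathfrak m$ [HM, Corollary 4.6 and Proposition 4.7]. The main theorem of Ando's paper [A, Corollaries 4.4 and 5.2] shows that the property does not ascend:

> There is an HMCM ring $A$ such that $A[X]$ is not HMCM. There is an HMCM ring $B$ with a prime ideal $\mathfrak q$ such that $B_{\mathfrak q}$ is not HMCM.

Ando's proof is the only one I know of. It uses two different two-dimensional local algebras over a field, and the field is assumed infinite for the second statement.

**What is new.** We prove both statements with one ring. Here $\ltimes$ denotes Nagata's idealization, recalled in Section 2.

**Theorem A.** *Let $k$ be any field. Put*
$$D=k[x,y,z]_{(x,y,z)}/(xz),\qquad P=(x,y)D,\qquad C=D/zD=k[x,y]_{(x,y)},$$
*and let $K$ be the fraction field of $C$. The two-dimensional local ring*
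$$R=D\ltimes\bigl(K/C\ \oplus\ D/P\bigr)$$
*has the following properties.*

1. *$R$ has no parameters, and hence is HMCM.*
2. *$R_{\mathfrak q}$ is not HMCM, where $\mathfrak q$ is the prime of $R$ lying over $P$.*
3. *$R[X]$ is not HMCM.*

Each of Ando's rings is an idealization of an idealization, built from an infinite direct sum with summands for every nonzero nonunit of the base ring. For localization, the summands are given by generators and relations in two separate cases, one of which needs a general linear form. The verifications must then control the cross terms between the two layers.

The ring $R$ has one layer and two summands. The single module $K/C$ replaces both infinite families, and no cross terms arise.

Ando leaves both questions open for coherent rings [A, Problem 4.11 and the opening of Section 6]. Our argument also settles this case.

**Theorem B.** *There is a one-dimensional coherent HMCM ring $S$ with a maximal ideal $\mathfrak q$ such that neither $S_{\mathfrak q}$ nor $S[X]$ is HMCM.*

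Theorem A is proved in Sections 2 and 3. Section 4 proves Theorem B and is not needed for Theorem A.

**Credit.** The overall strategy is Ando's: use unbounded torsion in an idealization to exclude all parameters, and then find a parameter that is a zero-divisor after changing the ring. Lemma 1 is [HM, Corollary 3.5]. The case $T=0$ of Lemma 2 is [A, Proposition 4.1], where it is traced to [MSS]. We prove both lemmas, so no result from these papers is assumed.

## 2. Two elementary lemmas

**Lemma 1.** *A nonunit $a$ of a ring $A$ is a parameter if and only if $a$ lies in no minimal prime and the chain $\operatorname{Ann}(a)\subseteq\operatorname{Ann}(a^2)\subseteq\cdots$ stabilizes.*

*Proof.* By definition, $a$ is weakly proregular if for each $n$ there is $m\ge n$ with $a^{m-n}\operatorname{Ann}(a^m)=0$, that is, with $\operatorname{Ann}(a^m)=\operatorname{Ann}(a^{m-n})$. The chain is constant as soon as two consecutive terms agree, so this says exactly that it stabilizes.

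For a prime $\mathfrak p\ni a$, the module $\check H^1(a;A)_{\mathfrak p}$ is the cokernel of $A_{\mathfrak p}\to A_{\mathfrak p}[1/a]$. It vanishes if $a$ is nilpotent in $A_{\mathfrak p}$. Conversely, if it vanishes, then $1/a$ is the image of some $b\in A_{\mathfrak p}$. Thus $a^j(1-ab)=0$ for some $j$, and $a^j=0$ in $A_{\mathfrak p}$ because $1-ab$ is a unit. Finally, $a$ is nilpotent in some $A_{\mathfrak p}$ if and only if it lies in a minimal prime. ∎

For a module $M$ over a ring $B$, the idealization $B\ltimes M$ is $B\oplus M$ with the product
$$(b,u)(b',u')=(bb',\,bu'+b'u).$$
It contains $B$ as a subring and $M$ as an ideal of square zero, and $(b,u)$ acts on $M$ as $b$ does. Its primes are the ideals $\mathfrak p\oplus M$ with $\mathfrak p\in\operatorname{Spec}B$. In particular, $(b,u)$ is a unit if and only if $b$ is. There are natural identifications
$$(B\ltimes M)_{\mathfrak p\oplus M}=B_{\mathfrak p}\ltimes M_{\mathfrak p},\qquad (B\ltimes M)[X]=B[X]\ltimes M[X].$$

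**Lemma 2.** *Let $T$ and $N\neq0$ be $B$-modules. If some $b\in B$ acts injectively on $B$ and on $T$, and kills $N$, then $B\ltimes(T\oplus N)$ is not HMCM.*

*Proof.* In the idealization, $\operatorname{Ann}(b^n)=N\ne0$ for all $n\ge1$. So $b$ is a zero-divisor there, hence a nonunit, and its chain of annihilators stabilizes. Being a non-zero-divisor of $B$, it lies in no minimal prime of $B$, and so in no minimal prime of the idealization. By Lemma 1, $b$ is a parameter that is not regular. ∎

## 3. Proof of Theorem A

The minimal primes of the local ring $D$ are $xD$ and $zD$. The element $y$ is a non-zero-divisor of $D$, since it is coprime to $xz$.

**(1)** Let $r=(d,u)$ be a nonunit of $R$, and let $c$ be the image of $d$ in $C$. Then $c$ is a nonunit. If $c=0$, then $r$ lies in the minimal prime over $zD$. If $c\ne0$, then for every $n\ge1$ the class of $c^{-n}$ in $K/C$ is killed by $r^n$ but not by $r^{n-1}$. By Lemma 1, $r$ is not a parameter in either case. So the only strong parameter sequence of $R$ is the empty one, and $R$ is HMCM.

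**(2)** The element $z\notin P$ kills $K/C$, so $R_{\mathfrak q}=D_P\ltimes(D_P/PD_P)$. Apply Lemma 2 with $b=y$ and $T=0$.

**(3)** We have
$$R[X]=D[X]\ltimes\bigl(K[X]/C[X]\ \oplus\ (D/P)[X]\bigr).$$
The polynomial $f=y+xX$ kills $(D/P)[X]$. It acts injectively on $D[X]$ because its constant term is a non-zero-divisor. It is primitive over the unique factorization domain $C$, so by Gauss's lemma, $g\in K[X]$ and $fg\in C[X]$ imply $g\in C[X]$. That is, $f$ acts injectively on $K[X]/C[X]$. Apply Lemma 2 with $b=f$. ∎

## 4. A coherent example: proof of Theorem B

Let $E=\mathbb Q[t^2,t^3]$, a one-dimensional Noetherian domain with fraction field $F=\mathbb Q(t)$. Put $v=t^2-1$ and $w=t^3-1$. The ideal $\mathfrak p=(v,w)$ is maximal, being the kernel of evaluation at $t=1$. Define
$$T=\bigoplus_{\mathfrak n\ne\mathfrak p}F/E_{\mathfrak n},\qquad M=T\oplus E/\mathfrak p,\qquad S=E\ltimes M,\qquad \mathfrak q=\mathfrak p\oplus M,$$
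where $\mathfrak n$ runs over the maximal ideals of $E$ other than $\mathfrak p$. Then $\dim S=1$ and $\mathfrak q$ is maximal.

**$S$ is HMCM.** Let $r=(d,u)$ be a nonunit. If $d=0$, then $r$ lies in the minimal prime $M$.

Otherwise $d$ is a nonconstant polynomial with no linear term, so it is not a scalar multiple of a power of $t-1$. It therefore has a complex root $\alpha\ne1$. The kernel of evaluation at $\alpha$ is a maximal ideal $\mathfrak n$ of $E$ containing $d$. We have $\mathfrak n\ne\mathfrak p$, since $\alpha^2=\alpha^3=1$ would force $\alpha=1$. For every $n\geq 1$, the class of $d^{-n}$ in $F/E_{\mathfrak n}$ is killed by $r^n$ but not by $r^{n-1}$. By Lemma 1, $S$ has no parameters.

**$S_{\mathfrak q}$ is not HMCM.** Since $E_{\mathfrak n}$ is a one-dimensional Noetherian local domain, each element of $F/E_{\mathfrak n}$ is killed by a power of $\mathfrak n$. Hence $T_{\mathfrak p}=0$ and $S_{\mathfrak q}=E_{\mathfrak p}\ltimes E/\mathfrak p$. Apply Lemma 2 with $b=v$.

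**$S[X]$ is not HMCM.** The polynomial $f=v+wX$ kills $(E/\mathfrak p)[X]$ and acts injectively on the domain $E[X]$. For each $\mathfrak n\ne\mathfrak p$, one of $v,w$ is a unit of $E_{\mathfrak n}$. Looking at lowest or highest coefficients, respectively, shows that $f$ acts injectively on $(F/E_{\mathfrak n})[X]$. So it acts injectively on $T[X]$. Apply Lemma 2 with $b=f$.

**$S$ is coherent.** Coherence of idealizations by divisible modules is studied in [AK, Proposition 2.5]. Our $M$ is not divisible, so we argue directly.

Let $r=(d,u)\in S$ with $d\ne0$. We claim that $\operatorname{Ann}_S(r)$ and $S/rS$ have finite length over $E$, and hence over $S$. Recall that $E/dE$ has finite length.

- We have $\operatorname{Ann}_S(r)=(0:_Md)\subseteq(0:_Td)\oplus E/\mathfrak p$. Moreover,
$$(0:_Td)=\bigoplus_{\mathfrak n\ne\mathfrak p}d^{-1}E_{\mathfrak n}/E_{\mathfrak n}\cong\bigoplus_{\mathfrak n\ne\mathfrak p}(E/dE)_{\mathfrak n}$$
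is a direct summand of $E/dE$.
- Since $d^2=r\cdot(d,-u)$, the module $S/rS$ is a quotient of $E/d^2E\oplus M/d^2M$. Since $T$ is divisible, $M/d^2M$ is a quotient of $E/\mathfrak p$.

This proves the claim. Every maximal ideal of $S$ contains such an $r$ and is therefore finitely generated. So simple $S$-modules are finitely presented. Finite presentation is preserved by extensions, so all $S$-modules of finite length are finitely presented.

Now let $J$ be a finitely generated ideal of $S$. If $J\subseteq M$, then $J$ is a finitely generated torsion $E$-module, so it has finite length and is finitely presented over $S$. Otherwise $J$ contains some $r=(d,u)$ with $d\ne0$. By the claim, $rS\cong S/\operatorname{Ann}_S(r)$ and $J/rS\subseteq S/rS$ are finitely presented, and hence so is $J$. Thus $S$ is coherent. ∎
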